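\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}
\title[The desingularization map and twisted bimodules]
{Categorification of the desingularization map\\ via resolutions of twisted bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jonsson, Mazorchuk, Persson Westin,
Srivastava, Stroi{\'n}ski and Zhu which categorifies the desingularization map
for singular Artin monoids on BGG category $\mathcal{O}$. The defining relations,
including the braid relations and invertibility, are derived from scratch,
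almost all of them from the uniqueness of resolutions. The argument uses only
polynomial rings and works for every Coxeter group.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

\subsection{Background}\label{s1.1}

The theory of Vassiliev invariants leads one to enlarge the braid group by
non-invertible generators $\tau_s$ representing double points, see \cite{Ba92,Bi93}.
The presentation of the resulting monoid makes sense for any Coxeter system $(W,S)$
and defines the singular Artin monoid $\mathbf{SB}(W)$. The desingularization map
goes from $\mathbf{SB}(W)$ to the group ring of the Artin group and sends $\tau_s$
to $\sigma_s-\sigma_s^{-1}$.

For a finite Weyl group, this map was categorified in \cite[Theorem~35]{J-Z22}.
There $\mathbf{SB}(W)$ acts weakly on the bounded derived category of the graded
principal block of category $\cO$. The generator $\sigma_s$ acts by the derived
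shuffling functor, and $\tau_s$ acts by the cone of a morphism from a shift of this
functor to its inverse. The proof determines minimal complexes of projective functors
for the two sides of each relation and compares them. It draws on the classification of
projective functors and the description of morphisms between them, on Kazhdan-Lusztig
combinatorics in rank two, on socles of projective modules and on extensions between
Verma modules.

\subsection{Results: a new proof}\label{s1.2}

We reprove this result, see Theorem~\ref{thmO}, without any of these tools.
Soergel's description of category $\cO$ translates it into a statement about complexes
of bimodules over a polynomial ring $R$, and this translation is the only
representation-theoretic input. We prove the bimodule statement directly and for all Coxeter groups,
see Theorem~\ref{thmB}.

The idea is as follows. For $w\in W$, let $R_w$ be the regular bimodule with one of
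the actions twisted by $w$. If we replace each $\sigma_s$ by $R_s$, then the braid
relations and the mixed relations hold by a change of variables. The complex attached
to a reduced word for $w$ turns out to be a resolution of $R_w$, in the sense of
homological algebra relative to Bott-Samelson bimodules. So the two sides of each such
relation resolve the same object and must be homotopy equivalent. No product of
complexes has to be simplified.

The argument applies verbatim to two other choices for $\tau_s$. One of them is claimed
to fail in \cite[Proposition~36]{J-Z22}. We correct this in Subsection~\ref{s5.5}.

\subsection{Relation to earlier work}\label{s1.3}

Two of the ingredients are known, and we include complete proofs of both.
Lemmata~\ref{lem1} and \ref{lem2} are a condensed form of Soergel's treatment of
dihedral groups in \cite[Lemma~4.5 and Proposition~4.6]{So07}, and the use of the linear
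form $g$ in Lemma~\ref{lem1} is taken from there. The resolution property in
Proposition~\ref{prop5} is a special case of results of Libedinsky and Williamson,
see \cite[Section~3]{LW14}, who use support filtrations and Soergel's Hom formula.
What we add is that, in rank two, this property follows in a few lines
from Soergel's decomposition, and that it implies the relations of $\mathbf{SB}(W)$,
apart from the elementary relation \eqref{r5}.

The braid relations and invertibility for our complexes are due to Rouquier,
see \cite[Proposition~3.2 and Lemma~3.3]{Ro04}. His proof of the braid relations also
starts from Soergel's decomposition and then computes the minimal complexes and their
differentials. An intrinsic description of these complexes, by recollement, is given in
\cite{ARV20}. Moving bimodules past Rouquier complexes is studied in \cite{EH24} and,
in type $A$, in \cite{StW24}. Crossing changes between Rouquier complexes appear in
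\cite{ShW07}. The action in which $\tau_s$ is a wall-crossing functor goes back,
in type $A$, to \cite{MaStr07,CM17}. None of these results is used below.

\subsection{Structure}\label{s1.4}

Section~\ref{s2} sets up the monoids, the bimodules and category $\cO$.
Section~\ref{s3} decomposes bimodules in rank two, Section~\ref{s4} constructs
the resolutions, and Section~\ref{s5} deduces the main theorem.

\section{Singular Artin monoids, bimodules and category $\cO$}\label{s2}

\subsection{The monoid $\mathbf{SB}(W)$}\label{s2.1}

Let $(W,S)$ be a Coxeter system with $S$ finite, Coxeter matrix $(m_{s,t})$ and length
function $\ell$. The monoid $\mathbf{SB}(W)$ has generators $\sigma_s$, $\sigma_s^{-1}$
and $\tau_s$, for $s\in S$, and the relations
\begin{align}
\sigma_s\sigma_s^{-1}&=\sigma_s^{-1}\sigma_s=e,\label{r1}\\
\sigma_s\,(\sigma_t\sigma_s\cdots)&=(\sigma_t\sigma_s\cdots)\,\sigma_{s'},\label{r2}\\
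\tau_s\,(\sigma_t\sigma_s\cdots)&=(\sigma_t\sigma_s\cdots)\,\tau_{s'},\label{r3}\\
\tau_s\sigma_s&=\sigma_s\tau_s,\label{r4}\\
\tau_s\tau_t&=\tau_t\tau_s,\qquad\text{if }m_{s,t}=2.\label{r5}
\end{align}
Relations \eqref{r2} and \eqref{r3} are imposed for all $s\neq t$ with $m_{s,t}<\infty$.
Each bracket is an alternating product of $m_{s,t}-1$ factors. We set $s'=s$ if
$m_{s,t}$ is even and $s'=t$ if $m_{s,t}$ is odd.

A {\em weak action} of a monoid on a category is a homomorphism to the monoid of
isomorphism classes of endofunctors.

\subsection{Bimodules}\label{s2.2}

Fix a faithful finite dimensional complex $W$-module $V$ on which each $s\in S$ acts
as a reflection, for instance, the complexified geometric representation.
Choose $0\neq x_s\in V$ with $s(x_s)=-x_s$. Let $R$ be the symmetric algebra of $V$,
with $\deg V=2$, and $R^s$ its subalgebra of $s$-invariants. We need two elementary facts.
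First, $R$ is free over $R^s$ with basis $1,\lambda$, for any $\lambda\in V$ not fixed by $s$.
Second, different reflections in a finite subgroup of $W$ have different fixed hyperplanes,
since the subgroup preserves a positive definite Hermitian form.

A {\em bimodule} is a graded module over $R\otimes R:=R\otimes_{\mathbb{C}}R$,
and $\Hom$ denotes homomorphisms of degree zero. We put $M\sh{1}_i=M_{i+1}$ and
write $MN$ for $M\otimes_RN$. All complexes are bounded, and $\simeq$ stands for
homotopy equivalence.

For $s\in S$, set $B_s=R\otimes_{R^s}R\sh{1}$ and $c_s=x_s\otimes 1+1\otimes x_s\in B_s$.
The element $c_s$ commutes with $R^s$ and with $x_s$, so we have bimodule maps
\begin{displaymath}
\delta_s:R\sh{-1}\to B_s,\quad f\mapsto fc_s,\qquad\qquad
\mu_s:B_s\to R\sh{1},\quad f\otimes h\mapsto fh.
\end{displaymath}
Define the following two-term complexes, with the underlined term in position $0$:
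\begin{displaymath}
F_s=\big(R\sh{-1}\xrightarrow{\delta_s}\underline{B_s}\big),\quad
E_s=\big(\underline{B_s}\xrightarrow{\mu_s}R\sh{1}\big),\quad
T_s=\big(\underline{B_s}\xrightarrow{\delta_s\mu_s}B_s\sh{2}\big).
\end{displaymath}
Multiplying the differential of a two-term complex by a non-zero scalar does not change
its isomorphism class.

\subsection{Category $\cO$}\label{s2.3}

In this subsection, $W$ is the Weyl group of a semi-simple complex finite dimensional
Lie algebra, $V$ is the Cartan subalgebra and the $x_s$ are the simple coroots.
Let $\cO_0^{\mathbb{Z}}$ be the graded principal block of category $\cO$. For $s\in S$,
we have the wall-crossing functor $\theta_s$ and the adjunction morphisms
$\mathrm{adj}_s:\mathrm{Id}\sh{-1}\to\theta_s$ and $\mathrm{adj}^s:\theta_s\to\mathrm{Id}\sh{1}$.
The derived shuffling functor $\mathcal{L}\mathsf{C}_s$, the derived coshuffling functor
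$\mathcal{R}\mathsf{K}_s$, see \cite{MaStr05}, and the functor $\hat{\theta}_s$ of
\cite{J-Z22} are the endofunctors of $\mathcal{D}^b(\cO_0^{\mathbb{Z}})$ given,
respectively, by the complexes
\begin{displaymath}
\mathrm{Id}\sh{-1}\xrightarrow{\mathrm{adj}_s}\underline{\theta_s},\qquad
\underline{\theta_s}\xrightarrow{\mathrm{adj}^s}\mathrm{Id}\sh{1},\qquad
\underline{\theta_s}\xrightarrow{\mathrm{adj}_s\mathrm{adj}^s}\theta_s\sh{2}.
\end{displaymath}

We use Soergel's description of the block, see \cite{So90} and, for the graded version,
\cite{St03}. Let $\mathcal{M}$ be the smallest full subcategory of graded left $R$-modules
which contains $\mathbb{C}=R/(V)$ and is closed under isomorphisms, shifts, finite direct sums,
direct summands and all $B_s\otimes_R{}_-$.
{\em The category of projective objects of $\cO_0^{\mathbb{Z}}$ is equivalent to $\mathcal{M}$,
compatibly with shifts, in such a way that $\theta_s$ becomes $B_s\otimes_R{}_-$, while
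$\mathrm{adj}_s$ and $\mathrm{adj}^s$ become non-zero multiples of $\delta_s$ and $\mu_s$.}
This is usually stated over the coinvariant algebra $\mathtt{C}$. It makes no difference,
as $\mathtt{C}\otimes_{\mathtt{C}^s}M=R\otimes_{R^s}M$ for every $\mathtt{C}$-module $M$.

Since the block has finite global dimension, $\mathcal{D}^b(\cO_0^{\mathbb{Z}})$ is
equivalent to the homotopy category $\cK^b(\mathcal{M})$. Under this equivalence,
$\mathcal{L}\mathsf{C}_s$, $\mathcal{R}\mathsf{K}_s$ and $\hat{\theta}_s$ are given
by tensoring with $F_s$, $E_s$ and $T_s$.

\section{Bimodules in rank at most two}\label{s3}

\subsection{Bimodules of functions}\label{s3.1}

Let $W$ be arbitrary again. We view elements of $R\otimes R$ as $R$-valued
functions on $W$ via $(f\otimes h)(w)=w^{-1}(f)h$. For a finite $I\subset W$, let
$R_I$ be the quotient of $R\otimes R$ by the ideal of elements vanishing on $I$.

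The {\em twisted bimodule} $R_w:=R_{\{w\}}$ is free, on either side, on one generator $1_w$,
and $1_wf=w(f)1_w$. Hence $R_e=R$ and $R_vR_w\cong R_{vw}$. For $w\in W$ and $\lambda\in V$, put
\begin{displaymath}
g_{w,\lambda}=\lambda\otimes 1-1\otimes w^{-1}(\lambda),\qquad\text{so that}\qquad
g_{w,\lambda}(v)=v^{-1}(\lambda)-w^{-1}(\lambda).
\end{displaymath}

\begin{lemma}\label{lem1}
Let $r\in S$ and let $I\subset W$ be finite. Assume that some $g=g_{w,\lambda}$ with
$r(\lambda)\neq\lambda$ vanishes on $I\setminus rI$. Then
$B_rR_I\cong R_{I\cup rI}\sh{1}\oplus R_{I\cap rI}\sh{-1}$.
\end{lemma}

\begin{proof}
The ring $R\otimes R$ is free over $A=R^r\otimes R$ with basis $1,g$. For all $v\in W$
and $a\in A$, we have $a(rv)=a(v)$ and $g(rv)\neq g(v)$. So, for $a,b\in A$, the function
$a+bg$ vanishes at both $v$ and $rv$ if and only if $a(v)=b(v)=0$. On $I\setminus rI$
this function equals $a$. Therefore
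\begin{equation}\label{eq-van}
(a+bg)|_I=0\qquad\Longleftrightarrow\qquad a|_{I\cup rI}=0\ \text{ and }\ b|_{I\cap rI}=0.
\end{equation}
Writing $A_J$ for the image of $A$ in $R_J$, we get an isomorphism of $A$-modules
$R_I\cong A_{I\cup rI}\oplus A_{I\cap rI}\sh{-2}$. If $J=rJ$, then \eqref{eq-van} also holds
with $J$ in place of $I$, and says that $R_J\cong (R\otimes R)\otimes_AA_J=R\otimes_{R^r}A_J$.
Now apply $R\otimes_{R^r}{}_-\sh{1}$ to the decomposition of $R_I$.
\end{proof}

The assumption holds trivially if $I=rI$. It also holds if $I=\{w\}$, which gives
\begin{equation}\label{eq-edge}
B_rR_w\cong R_{\{w,rw\}}\sh{1}.
\end{equation}

\subsection{Decomposition of Bott-Samelson bimodules}\label{s3.2}

Until the end of Section~\ref{s4}, fix $s,t\in S$ with $m:=m_{s,t}<\infty$.
We allow $s=t$, in which case $m=1$. Let $G$ be the group of order $2m$ generated by $s$ and $t$.
Let $\cB$ be the category of finite direct sums of shifts of products of copies of
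$B_s$ and $B_t$, including the empty product $R$. Call $I\subset G$ a {\em lower set}
if, together with any element, it contains all shorter elements of $G$.

\begin{lemma}\label{lem2}
Each object of $\cB$ is a direct sum of shifts of bimodules $R_I$, where the $I$ are lower sets.
\end{lemma}

\begin{proof}
We have $R=R_{\{e\}}$, so, by symmetry, it is enough to treat products ending in $B_s$.
List the left cosets of $\{e,s\}$ in $G$ as
\begin{displaymath}
D_1=\{e,s\},\quad D_2=\{t,ts\},\quad D_3=\{st,sts\},\quad\dots,\quad D_m.
\end{displaymath}
The elements of $D_j$ have lengths $j-1$ and $j$. Hence $I_k=D_1\cup\dots\cup D_k$ is a lower set,
for $0\leq k\leq m$. By \eqref{eq-edge}, we have $B_s\cong R_{I_1}\sh{1}$. It remains to show that,
for $r\in\{s,t\}$, the bimodule $B_rR_{I_k}$ is a sum of shifts of the $R_{I_j}$.

If $rI_k=I_k$, this is Lemma~\ref{lem1}. Assume $rI_k\neq I_k$. Left multiplication by $r$
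permutes the $D_j$ and changes the index by at most one. So it swaps $D_k$ with $D_{k+1}$
and preserves $I_{k-1}$. Thus
\begin{displaymath}
I_k\cup rI_k=I_{k+1},\qquad I_k\cap rI_k=I_{k-1},\qquad I_k\setminus rI_k=D_k.
\end{displaymath}
Write $D_k=\{w,ws\}$. As $rD_k\neq D_k$, the reflections $wsw^{-1}$ and $r$ in $G$ are different.
Choose $\lambda\in V$ fixed by $wsw^{-1}$ but not by $r$. Then $g_{w,\lambda}$ vanishes on $D_k$,
and Lemma~\ref{lem1} applies again.
\end{proof}

\section{Resolutions of twisted bimodules}\label{s4}

\subsection{Relative quasi-isomorphisms}\label{s4.1}

A chain map $\varphi$ between complexes of bimodules is called a {\em $\cB$-equivalence}
if $\Hom(B,\varphi)$ is a quasi-isomorphism for each $B\in\cB$. This class of maps is closed under
composition and shifts. The next lemma is standard.

\begin{lemma}\label{lem3}
Let $\varphi:Y\to Z$ be a $\cB$-equivalence and $X\in\cK^b(\cB)$.
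\begin{enumerate}[$($a$)$]
\item\label{lem3.1} The induced maps $XY\to XZ$ and $YX\to ZX$ are $\cB$-equivalences.
\item\label{lem3.2} If $Y\in\cK^b(\cB)$ and there is a $\cB$-equivalence $X\to Z$, then $X\simeq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each object of $\cK^b(\cB)$ is built from objects of $\cB$ by homological shifts and cones.
By the five lemma, Claim~\eqref{lem3.1} reduces to $X\in\cB$, and hence to $X=B_r$ with $r\in\{s,t\}$.
This case follows from the natural isomorphism $\Hom(B,B_rN)\cong\Hom(B_rB,N)$ and its mirror image.
To check this isomorphism, note that both sides are identified with the space of
$R^r\otimes R$-linear maps $\psi:B\sh{1}\to N$. On the right, this is extension of scalars.
On the left, $\psi$ corresponds to $b\mapsto x_r\otimes\psi(b)+1\otimes\psi(x_rb)$,
and comparing coefficients in the basis $1,x_r$ shows that every bimodule map has this form.

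By the five lemma again, $\varphi$ induces a bijection between the homotopy classes of maps $X'\to Y$
and of maps $X'\to Z$, for each $X'\in\cK^b(\cB)$. So, in Claim~\eqref{lem3.2}, the objects $X$ and $Y$
represent the same functor on $\cK^b(\cB)$, and the Yoneda lemma applies.
\end{proof}

\subsection{The lifting property}\label{s4.2}

For $r\in S$, define $\pi_r:B_r\to R_r\sh{1}$ by $f\otimes h\mapsto f1_rh$. The elements
$1\otimes 1$ and $c_r$ form a basis of $B_r$ as a left $R$-module, and $\pi_r$ sends them to
$1_r$ and $0$. Hence $\pi_r$ is surjective and its kernel is the image of the injective map $\delta_r$.
Tensoring with $R_w$ gives the exact sequence
\begin{equation}\label{eq-ses}
0\longrightarrow R_w\sh{-1}\xrightarrow{\ \delta_r\ }B_rR_w
\xrightarrow{\ \pi_r\ }R_{rw}\sh{1}\longrightarrow 0.
\end{equation}

\begin{lemma}\label{lem4}
Let $r\in\{s,t\}$ and $w\in G$ satisfy $\ell(rw)>\ell(w)$. Then \eqref{eq-ses} remains exact
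after applying $\Hom(B,{}_-)$, for each $B\in\cB$.
\end{lemma}

\begin{proof}
As $\Hom(B,{}_-)$ is left exact, by Lemma~\ref{lem2} we only need to lift to $B_rR_w$ each map
$\psi:R_I\sh{j}\to R_{rw}\sh{1}$, where $I$ is a lower set.

If $rw\in I$, then $w\in I$ as well. By \eqref{eq-edge}, the sequence \eqref{eq-ses} then consists
of modules over the ring $R_I$. The module $R_I\sh{j}$ is free over this ring, so $\psi$ lifts.

If $rw\notin I$, then, for each $v\in I$, some $g_{v,\lambda}$ is non-zero at $rw$, because $V$ is faithful.
The product of these elements, one for each $v$, annihilates $R_I$ and acts injectively on $R_{rw}$.
So $\psi=0$.
\end{proof}

\subsection{Reduced words give resolutions}\label{s4.3}

For a word $\mathbf{w}=r_1r_2\dots r_k$ in $s$ and $t$, put
$F_{\mathbf{w}}=F_{r_1}F_{r_2}\cdots F_{r_k}\in\cK^b(\cB)$.

\begin{proposition}\label{prop5}
If $\mathbf{w}$ is a reduced word for $w\in G$, then there is a $\cB$-equivalence
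$F_{\mathbf{w}}\to R_w\sh{\ell(w)}$.
\end{proposition}

\begin{proof}
This is clear for the empty word. Assume it holds for $\mathbf{w}$, and let $r\mathbf{w}$ be reduced. In
\begin{displaymath}
F_rF_{\mathbf{w}}\longrightarrow F_rR_w\sh{\ell(w)}\xrightarrow{\ \pi_r\ }R_{rw}\sh{\ell(w)+1},
\end{displaymath}
the first map is a $\cB$-equivalence by Lemma~\ref{lem3}\eqref{lem3.1}, and the second by Lemma~\ref{lem4}.
\end{proof}

\begin{corollary}\label{cor6}
Let $\mathbf{w}$ be a reduced word for $w\in G$, and $X,Y\in\cK^b(\cB)$.
If $XR_w\cong R_wY$, then $XF_{\mathbf{w}}\simeq F_{\mathbf{w}}Y$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop5} and Lemma~\ref{lem3}\eqref{lem3.1}, both complexes admit
$\cB$-equivalences to $XR_w\sh{\ell(w)}\cong R_wY\sh{\ell(w)}$. Apply Lemma~\ref{lem3}\eqref{lem3.2}.
\end{proof}

\section{Categorifying the desingularization map}\label{s5}

\subsection{Main theorem}\label{s5.1}

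\begin{theorem}\label{thmB}
For any Coxeter system $(W,S)$ and any $V$ as in Subsection~\ref{s2.2}, the complexes
$F_s$, $E_s$ and $T_s$, substituted for $\sigma_s$, $\sigma_s^{-1}$ and $\tau_s$, satisfy
Relations~\eqref{r1}--\eqref{r5} up to homotopy equivalence.
\end{theorem}

Homotopy equivalent complexes of bimodules define isomorphic functors, and a weak action is determined
by its values on generators. So, by Subsection~\ref{s2.3}, Theorem~\ref{thmB} implies the
following statement, which is \cite[Theorem~35]{J-Z22}.

\begin{theorem}\label{thmO}
Let $W$ be the Weyl group of a semi-simple complex finite dimensional Lie algebra. Up to isomorphism,
there is exactly one weak action of $\mathbf{SB}(W)$ on $\mathcal{D}^b(\cO_0^{\mathbb{Z}})$ in which,
for all $s\in S$, the element $\sigma_s$ acts as $\mathcal{L}\mathsf{C}_s$ and $\tau_s$ acts as $\hat{\theta}_s$.
\end{theorem}

We now prove Theorem~\ref{thmB}. Each relation involves only a pair $s,t$ with $m_{s,t}<\infty$,
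where we take $t=s$ for \eqref{r1} and \eqref{r4}. We use Section~\ref{s4} for this pair.

\subsection{Proof: Relations~\eqref{r2}, \eqref{r3} and \eqref{r4}}\label{s5.2}

Let $r\in\{s,t\}$, and let $\mathbf{w}$ be a reduced word for an element $w\in G$ such that $sw=wr$.
Then $w(R^r)=R^s$ and $w(x_r)=\kappa x_s$, for a scalar $\kappa\neq 0$. We thus have isomorphisms
of bimodules $R_wR\to RR_w$ and $R_wB_r\to B_sR_w$ given by
\begin{displaymath}
1_w\otimes f\mapsto w(f)\otimes 1_w\qquad\text{and}\qquad
1_w\otimes(f\otimes h)\mapsto\big(w(f)\otimes w(h)\big)\otimes 1_w.
\end{displaymath}
They turn $\mu_r$ into $\mu_s$ and $\delta_r$ into $\kappa\delta_s$. Therefore $X_sR_w\cong R_wX_r$,
where $X$ is any of the letters $F$, $E$ and $T$. Corollary~\ref{cor6} gives
\begin{equation}\label{eq-slide}
X_sF_{\mathbf{w}}\simeq F_{\mathbf{w}}X_r.
\end{equation}
For $s\neq t$, take the alternating word $\mathbf{w}=tst\dots$ of length $m_{s,t}-1$ and $r=s'$.
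Then \eqref{eq-slide} is Relation~\eqref{r2} for $X=F$, and Relation~\eqref{r3} for $X=T$.
Taking $\mathbf{w}=r=s$ and $X=T$, we get Relation~\eqref{r4}.

\subsection{Proof: Relation~\eqref{r1}}\label{s5.3}

By \eqref{eq-slide}, we have $E_sF_s\simeq F_sE_s$. By Proposition~\ref{prop5} and
Lemma~\ref{lem3}\eqref{lem3.1}, there is a $\cB$-equivalence $E_sF_s\to E_sR_s\sh{1}$.
The isomorphism $B_sR_s\to B_s$, $(f\otimes h)\otimes 1_s\mapsto f\otimes s(h)$, identifies its target with
\begin{displaymath}
\underline{B_s\sh{1}}\xrightarrow{\ \pi_s\ }R_s\sh{2}.
\end{displaymath}
By Lemma~\ref{lem4} for $w=e$, the map $\delta_s$ is a $\cB$-equivalence from $R$ to the same complex.
Hence $E_sF_s\simeq R$, by Lemma~\ref{lem3}\eqref{lem3.2}.

\subsection{Proof: Relation~\eqref{r5}}\label{s5.4}

If $m_{s,t}=2$, then $s$ and $t$ are different commuting reflections. So
$V=V'\oplus\mathbb{C}x_s\oplus\mathbb{C}x_t$, where both fix $V'$, $s$ fixes $x_t$, and $t$ fixes $x_s$.
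Accordingly, $R=R'\otimes\mathbb{C}[x_s]\otimes\mathbb{C}[x_t]$ and
\begin{displaymath}
T_s\cong R'\otimes T'_s\otimes\mathbb{C}[x_t],\qquad T_t\cong R'\otimes\mathbb{C}[x_s]\otimes T'_t.
\end{displaymath}
Here all tensor products are over $\mathbb{C}$, and $T'_s$ and $T'_t$ are the analogues of $T_s$ and $T_t$
over $\mathbb{C}[x_s]$ and $\mathbb{C}[x_t]$. With the usual sign rule, both $T_sT_t$ and $T_tT_s$ are
isomorphic to $R'\otimes T'_s\otimes T'_t$. This proves Theorems~\ref{thmB} and \ref{thmO}. \qed

\subsection{Other choices for the singular crossing}\label{s5.5}

Consider the complex $U_s=\big(R\sh{-1}\xrightarrow{\mu_s\delta_s}\underline{R\sh{1}}\big)$.
It corresponds to the second cone, $\check{\theta}_s$, of \cite[Subsection~8.6]{J-Z22}.

\begin{proposition}\label{prop9}
Theorem~\ref{thmB} remains true if all $T_s$ are replaced by $B_s$, or if all $T_s$ are replaced by $U_s$.
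\end{proposition}

\begin{proof}
Subsections~\ref{s5.2} and \ref{s5.4} apply word for word.
\end{proof}

The first case recovers \cite[Theorem~32]{J-Z22}. The second contradicts \cite[Proposition~36]{J-Z22},
which states that $\check{\theta}_s$ does not commute with $\mathcal{L}\mathsf{C}_s$. Here is a direct check
that it does. Up to isomorphism, both $U_sF_s$ and $F_sU_s$ have the form
\begin{displaymath}
R\sh{-2}\longrightarrow B_s\sh{-1}\oplus R\longrightarrow B_s\sh{1},
\end{displaymath}
with first differential $f\mapsto(\delta_s(f),-2x_sf)$. The second differential sends $(b,f)$ to
$2x_sb+\delta_s(f)$ for $U_sF_s$, and to $2bx_s+\delta_s(f)$ for $F_sU_s$.
Since $\delta_s\mu_s(b)=x_sb+bx_s$ and $\mu_s\delta_s(f)=2x_sf$, the three maps
\begin{displaymath}
-\mathrm{id},\qquad (b,f)\mapsto\big(-b,\,f+2\mu_s(b)\big),\qquad \mathrm{id}
\end{displaymath}
form an isomorphism of complexes. The argument in \cite{J-Z22} does not take into account the
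off-diagonal component $2\mu_s$.

\begin{thebibliography}{99999999}
\bibitem[ARV20]{ARV20} Achar, P.; Riche, S.; Vay, C. Mixed perverse sheaves on flag varieties
for Coxeter groups. Canad. J. Math. {\bf 72} (2020), no. 1, 1--55.
\bibitem[Ba92]{Ba92} Baez, J. Link invariants of finite type and perturbation theory.
Lett. Math. Phys. {\bf 26} (1992), no. 1, 43--51.
\bibitem[Bi93]{Bi93} Birman, J. New points of view in knot theory.
Bull. Amer. Math. Soc. (N.S.) {\bf 28} (1993), no. 2, 253--287.
\bibitem[CM17]{CM17} Coulembier, K.; Mazorchuk, V. Dualities and derived equivalences for
category $\mathcal{O}$. Israel J. Math. {\bf 219} (2017), no. 2, 661--706.
\bibitem[EH24]{EH24} Elias, B.; Hogancamp, M. Drinfeld centralizers and Rouquier complexes.
Preprint arXiv:2412.20633.
\bibitem[J-Z22]{J-Z22} Jonsson, H.; Mazorchuk, V.; Persson Westin, E.; Srivastava, S.;
Stroi{\'n}ski, M.; Zhu, X. Finite quotients of singular Artin monoids and categorification of the
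desingularization map. arXiv:2205.12039. All references are to the arXiv version.
\bibitem[LW14]{LW14} Libedinsky, N.; Williamson, G. Standard objects in 2-braid groups.
Proc. Lond. Math. Soc. (3) {\bf 109} (2014), no. 5, 1264--1280.
\bibitem[MaStr05]{MaStr05} Mazorchuk, V.; Stroppel, C. Translation and shuffling of projectively
presentable modules and a categorification of a parabolic Hecke module.
Trans. Amer. Math. Soc. {\bf 357} (2005), no. 7, 2939--2973.
\bibitem[MaStr07]{MaStr07} Mazorchuk, V.; Stroppel, C. On functors associated to a simple root.
J. Algebra {\bf 314} (2007), no. 1, 97--128.
\bibitem[Ro04]{Ro04} Rouquier, R. Categorification of the braid groups. Preprint arXiv:math/0409593.
\bibitem[ShW07]{ShW07} Shirokova, N.; Webster, B. Wall-crossing morphisms in Khovanov-Rozansky homology.
Preprint arXiv:0706.1388.
\bibitem[So90]{So90} Soergel, W. Kategorie $\mathcal{O}$, perverse Garben und Moduln {\"u}ber den
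Koinvarianten zur Weylgruppe. J. Amer. Math. Soc. {\bf 3} (1990), no. 2, 421--445.
\bibitem[So07]{So07} Soergel, W. Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln {\"u}ber
Polynomringen. J. Inst. Math. Jussieu {\bf 6} (2007), no. 3, 501--525.
\bibitem[St03]{St03} Stroppel, C. Category $\mathcal{O}$: gradings and translation functors.
J. Algebra {\bf 268} (2003), no. 1, 301--326.
\bibitem[StW24]{StW24} Stroppel, C.; Wedrich, P. Braiding on type A Soergel bimodules:
semistrictness and naturality. Preprint arXiv:2412.20587.
\end{thebibliography}
\end{document}
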